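\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\title{Global and universal rigidity of random graphs in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Montgomery, Nenadov, Portier and Szab\'o proved that once the random graph process has minimum degree $2$, with high probability its edge lengths determine every set of distinct points on the line. We extend this to higher dimensions. For $d\le c\log n$, once the minimum degree is $d+1$, the edge lengths determine every set of points in general position in $\R^d$. For $d\le c\log n/\log\log n$ they do so even among configurations of arbitrary dimension. Both ranges are optimal up to the value of $c$. With no assumption on the points, we show that $G(n,p)$ reconstructs all but $O(d\log(np)/p)$ points of every point set in $\R^d$, which is best possible for $d\ge2$. In particular, $O_d(n)$ random distances reconstruct $99\%$ of the points. This answers a question of Gir\~ao, Illingworth, Michel, Powierski and Scott.
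\end{abstract}

\section{Introduction}

Suppose that $n$ labelled points lie in $\R^d$, and that we are told the distance between two of them whenever they are adjacent in a graph $G$. When does this information determine all the other distances? Can one sparse graph do the job wherever the points are? How many points must we give up if $G$ is too sparse to locate all of them?

For \emph{generic} points, whose coordinates are algebraically independent, the answer to the first question depends only on $G$~\cite{GHT}, and random graphs are well understood. Lew, Nevo, Peled and Raz~\cite{LNPR} showed that for fixed $d$, with high probability (w.h.p.), the random graph process determines generic point sets from the moment its minimum degree is $d+1$. Growing dimensions were treated by Krivelevich, Lew and Michaeli~\cite{KLM} and by Peled and Peleg~\cite{PP}, and Peled~\cite{Peled} recently located the phase transition for generic rigidity.

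Without genericity the problem is hard already on the line, where it is co-NP-complete to recognise the graphs that determine every set of distinct points~\cite{Gar}. Benjamini and Tzalik~\cite{BT} proved that a point set in $\R$ which is fixed in advance is w.h.p.\ determined by $G(n,C\log n/n)$, and Gir\~ao, Illingworth, Michel, Powierski and Scott~\cite{GIMPS} found the hitting time. Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS} then showed that the same hitting time works for all point sets in $\R$ at once. For a fixed point set in $\R$, Zakharov~\cite{Zak} has since shown that linearly many points can be reconstructed already at $p=(1+\eps)/n$.

For $d\ge2$ there is an obstruction, observed in~\cite{GIMPS}. If two non-adjacent vertices lie off a hyperplane containing all the others, then either of the two can be reflected. So we must assume that the points are in general position, or else settle for most of them. We know of no earlier result for random graphs that covers all point sets in general position. In the second direction, Gir\~ao et al.\ asked for which $p$ one can reconstruct linearly many points of a given set in $\R^d$. The best bound we know of is due to Barnes, Petr, Portier, Randall Shaw and Sergeev~\cite{BPPRS}, who need $p$ to be roughly $n^{-2/(d+4)}$. We obtain optimal results in both directions, and they hold for all point sets simultaneously.

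\subsection{New results}

\paragraph{Terminology.} Let $\{G_m\}_{m\ge0}$ be the random graph process on $[n]$, and let $\tau_k$ be the first $m$ with $\delta(G_m)\ge k$. A \emph{framework} $(G,f)$ consists of a graph $G=(V,E)$ and a map $f\colon V\to\R^d$. A map $g\colon V\to\R^k$ is \emph{equivalent} to $f$ if $\|g(x)-g(y)\|=\|f(x)-f(y)\|$ for all $xy\in E$. A set $U\subseteq V$ is \emph{reconstructible} if every equivalent $g$, in every dimension $k$, satisfies this equality for all $x,y\in U$. The framework is \emph{universally rigid} if $V$ is reconstructible. It is \emph{globally rigid} if the same holds with $g$ restricted to maps into $\R^d$.

The map $f$ is in \emph{general position} if any $d+1$ or fewer vertices have affinely independent images. A graph $G$ is \emph{globally} (or \emph{universally}) \emph{rigid in $\R^d$} if $(G,f)$ is globally (or universally) rigid for every $f\colon V\to\R^d$ in general position. Logarithms are natural.

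\smallskip
\noindent\textbf{Remark.} Elsewhere these terms for graphs usually refer only to generic $f$, which is a much weaker requirement. For $d=1$, general position means that $f$ is injective, so our usage extends that of~\cite{MNPS}.
\smallskip

Our starting point is the main theorem of~\cite{MNPS}.

\begin{theorem}[\cite{MNPS}]\label{thm:old}
W.h.p.\ $G_{\tau_2}$ is globally rigid in $\R$.
\end{theorem}

A vertex of degree at most $d$ can be reflected in a hyperplane through its neighbours, so for $n\ge d+2$ the process is not globally rigid in $\R^d$ before time $\tau_{d+1}$. Our main result says that this is the hitting time, and determines up to a constant factor how large $d$ may be.

\begin{theorem}\label{thm:main}
There are $c,C>0$ such that the following hold w.h.p.\ for any $d=d(n)$ with $1\le d\le n/10$.
\begin{enumerate}[(a)]
\item $G_{\tau_{d+1}}$ is globally rigid in $\R^d$ if $d\le c\log n$, and is not if $d\ge C\log n$.
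\item $G_{\tau_{d+1}}$ is universally rigid in $\R^d$ if $d\le c\log n/\log\log n$, and is not if $d\ge C\log n/\log\log n$.
\end{enumerate}
\end{theorem}

Part (a) contains both Theorem~\ref{thm:old} and the global rigidity theorem of~\cite{LNPR}, and part (b) strengthens Theorem~\ref{thm:old} even for $d=1$. At other densities, universal rigidity is governed by the order of the chromatic number.

\begin{theorem}\label{thm:sparse}
There are $c,C>0$ such that for $2/n\le p\le1/2$, w.h.p.\ $G\sim G(n,p)$ has the following properties.
\begin{enumerate}[(a)]
\item There is a set $V'$ with $|V'|\ge(1-e^{-cnp})n$ such that $G[V']$ is universally rigid in $\R^d$ for every $1\le d\le c\,np/\log(np)$.
\item If $d\ge C\,np/\log(np)$, then every induced subgraph that is universally rigid in $\R^d$ is complete.
\end{enumerate}
\end{theorem}

Note that $V'=[n]$ when $np>c^{-1}\log n$. Next we drop the assumption of general position.

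\begin{theorem}\label{thm:any}
There are $c,C>0$ such that for $2/n\le p\le1/2$, w.h.p.\ $G\sim G(n,p)$ has the following properties for every $d\ge1$.
\begin{enumerate}[(a)]
\item For every $f\colon[n]\to\R^d$, some reconstructible set omits at most $Cd\log(np)/p$ vertices.
\item For every $f\colon[n]\to\R^d$, there is a set $V'$ omitting at most $Cd^3\log(np)/p$ vertices such that $(G[V'],f|_{V'})$ is universally rigid.
\item If $d\ge2$, then for some injective $f\colon[n]\to\R^d$ every reconstructible set omits at least $c\min\{n,d\log(np)/p\}$ vertices.
\end{enumerate}
\end{theorem}

Thus in every fixed dimension the threshold for reconstructing linearly many points has order $1/n$, which answers the question of Gir\~ao et al. An approximate analogue of (a), for one fixed low-rank matrix, was obtained by Kelner, Li, Liu, Sidford and Tian~\cite{KLLST}.

Montgomery et al.~\cite[Section 4]{MNPS} asked whether $G(n,C/n)$ has an induced subgraph on $(1-\eps)n$ vertices that is globally rigid in $\R^d$. The obstruction above rules out a single subgraph that works for all injective maps. Theorems~\ref{thm:sparse}(a) and~\ref{thm:any}(b) prove the two natural readings of their question: one subgraph works for all maps in general position, and every map has a subgraph that works for it. They also asked for a reconstruction algorithm on the line, for $p\gg\log n/n$, whose running time is polynomial in $n$ alone. Universal rigidity provides one from the hitting time onwards.

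\begin{corollary}\label{cor:alg}
There is an algorithm, using a number of arithmetic operations and comparisons polynomial in $n$, with the following property. W.h.p., for every $m\ge\tau_2$ and every injective $f\colon[n]\to\mathbb{Q}$, it recovers $f$ up to isometry from $G_m$ and its edge lengths.
\end{corollary}

As in~\cite{MNPS}, we first show that two equivalent maps agree on a large set, and then spread the agreement one vertex at a time. There the first step relies on the order of the line. We use instead that the difference of the two matrices of squared distances has at most $d+1$ negative eigenvalues. Such a matrix turns out not to vanish on the edges of a random graph unless it vanishes on a large principal submatrix.

Section~\ref{sec:criteria} gives deterministic criteria and deduces the positive results. The statement about eigenvalues is proved in Section~\ref{sec:inertia}, and the negative results in Section~\ref{sec:negative}. Section~\ref{sec:open} lists what remains open.

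\section{Criteria for rigidity}\label{sec:criteria}

The \emph{support} of a symmetric matrix $H$ indexed by $V$ is the graph of pairs $xy$ with $H_{xy}\ne0$. We say that $H$ \emph{avoids} $G$ if it is real and symmetric, has zero diagonal, and vanishes on the edges of $G$. For maps $f,g$ from $V$ to Euclidean spaces, define the matrix $H(f,g)$ by
\[
H(f,g)_{xy}=\|f(x)-f(y)\|^2-\|g(x)-g(y)\|^2 .
\]
It avoids $G$ exactly when $g$ is equivalent to $f$. For an $n$-vertex graph $G=(V,E)$ we consider three properties, with parameters $\beta$, $w$, $\gamma$ and $d$.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For every $r\ge0$ and every $H$ that avoids $G$ and has at most $r$ negative eigenvalues, there is a set $S$ with $|S|\le r\beta$ such that $H_{xy}=0$ for all $x,y\notin S$.
\item\label{P2} Every non-empty $W\subseteq V$ with $|W|\le w$ contains a vertex with at least $d+1$ neighbours outside $W$.
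\item\label{P3} If $f,g\colon V\to\R^d$ are equivalent, then the support of $H(f,g)$ has at most $\gamma^2n^2/2$ edges.
\end{enumerate}

All three are preserved by adding edges. Property~\ref{P1} also passes to induced subgraphs, since a matrix can be padded with zeros.

\begin{lemma}\label{lem:main}
Let $G=(V,E)$ be a graph on $n$ vertices and let $d\ge1$.
\begin{enumerate}[(a)]
\item If \ref{P1} holds, then every $f\colon V\to\R^d$ has a reconstructible set that omits at most $(d+1)\beta$ vertices. It also has a set $V'$ omitting at most $(d+2)^3\beta$ vertices such that $(G[V'],f|_{V'})$ is universally rigid.
\item If \ref{P1} and \ref{P2} hold with $w\ge(d+1)\beta$, then $G$ is universally rigid in $\R^d$.
\item If \ref{P2} and \ref{P3} hold with $0<\gamma\le1/10$ and $w\ge4\gamma n$, and if $d\le\log n$ and $n$ is large, then $G$ is globally rigid in $\R^d$.
\end{enumerate}
\end{lemma}

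\begin{proof}
Let $f\colon V\to\R^d$ and let $g$ be equivalent to $f$. We begin with two observations. First, if $z\in\R^V$ has $\sum_xz_x=0$, then
\[
z^{\top}H(f,g)z=2\Big\|\sum_xz_xg(x)\Big\|^2-2\Big\|\sum_xz_xf(x)\Big\|^2 .
\]
This is non-negative whenever also $\sum_xz_xf(x)=0$, hence on a subspace of codimension at most $d+1$. So $H(f,g)$ has at most $d+1$ negative eigenvalues.

Second, suppose that $H(f,g)$ vanishes on $U\times U$. View $f$ and $g$ as maps into a common space containing $\R^d$, and compose $g$ with an isometry so that $g=f$ on $U$. Call $W=\{v:g(v)\ne f(v)\}\subseteq V\setminus U$ the \emph{moved set}. For $v\in W$, the function $\ell_v(y)=\|y-g(v)\|^2-\|y-f(v)\|^2$ is affine on $\R^d$, and
\begin{equation}\label{eq:ell}
\ell_v(f(v))>0,\qquad \ell_v(f(u))=0\quad\text{for every neighbour $u\notin W$ of $v$.}
\end{equation}
If $f$ is in general position, it follows that each $v\in W$ has at most $d$ neighbours outside $W$. Therefore
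\begin{equation}\label{eq:spread}
\text{if $f$ is in general position, \ref{P2} holds and $|V\setminus U|\le w$, then $H(f,g)=0$.}
\end{equation}

(a) Put $b=(d+1)\beta$. If $g_1,\dots,g_m$ are equivalent to $f$ and $\theta_1,\dots,\theta_m\ge0$ sum to $1$, then $g=(\sqrt{\theta_1}g_1,\dots,\sqrt{\theta_m}g_m)$ satisfies $H(f,g)=\sum_i\theta_iH(f,g_i)$. Choosing the weights generically, we find one equivalent $g$ such that the support of $H(f,g)$ contains the support of $H(f,g')$ for every equivalent $g'$. Applied to $H(f,g)$, property~\ref{P1} gives a set $S$ with $|S|\le b$, and $V\setminus S$ is reconstructible.

For the second statement, start with the whole framework. As long as the current induced subframework is not universally rigid, take an equivalent map that witnesses this. By~\ref{P1} it can be placed so that its moved set has size at most $b$, and this set is non-empty. Delete the moved set, and record the function $\ell_v$ for each deleted vertex $v$.

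Suppose that more than $(d+2)^2b$ vertices are deleted in total. Merging consecutive moved sets, we obtain disjoint sets $X_1,\dots,X_{d+2}$, in order of deletion, with $(d+1)b<|X_i|\le(d+2)b$. For $i\le d+1$, let $B_i$ be the matrix with entries $\ell_v(f(u))$, where $v\in X_i$ and $u\in\bigcup_{j>i}X_j$. It has rank at most $d+1$, and by~\eqref{eq:ell} it vanishes on edges. The symmetric matrix with off-diagonal blocks $B_i$ and $B_i^{\top}$, and zeros elsewhere, therefore avoids $G$ and has at most $d+1$ negative eigenvalues. Let $S_i$ be the set of size at most $b$ that~\ref{P1} gives for it.

Pick $v_i\in X_i\setminus(S_1\cup\dots\cup S_{d+1})$ for each $i\le d+2$. Then $\ell_{v_i}(f(v_j))$ is zero for $i<j$ and positive for $i=j$. So $\ell_{v_1},\dots,\ell_{v_{d+2}}$ are linearly independent affine functions on $\R^d$, which is impossible.

(b) This follows from (a) and~\eqref{eq:spread}.

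(c) Let $f$ be in general position, let $g\colon V\to\R^d$ be equivalent to $f$, and put $H=H(f,g)$. Define
\[
x_v=\big(1,\ \|f(v)\|^2-\|g(v)\|^2,\ f(v),\ g(v)\big)\in\R^{2d+2},
\]
and equip $\R^{2d+2}$ with the non-degenerate symmetric form
\[
[(a,b,y,z),(a',b',y',z')]=ab'+a'b-2\langle y,y'\rangle+2\langle z,z'\rangle .
\]
Then $[x_u,x_v]=H_{uv}$, and any $d+1$ of the vectors $x_v$ are linearly independent. Orthogonal complements below refer to this form. Let $V_0$ be the set of vertices of degree at most $\gamma n$ in the support of $H$. By~\ref{P3}, $|V_0|\ge(1-\gamma)n$.

\begin{claim}\label{cl:flat}
If a subspace $L$ of dimension $d+1$ contains $x_u$ for $2d$ vertices $u\in V_0$, then $x_v\in L^\perp$ for all but at most $2\gamma n$ vertices $v$.
\end{claim}

\begin{proof}
If $x_v\notin L^\perp$, then $L\cap x_v^\perp$ has dimension $d$, so $H_{uv}\ne0$ for at least $d$ of these $2d$ vertices $u$. Their rows contain at most $2d\gamma n$ non-zero entries in total.
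\end{proof}

Let $A$ be a uniformly random set of $d+1$ vertices. A given $u\in V_0$ has $H_{ua}=0$ for all $a\in A$ with probability at least $(1-\gamma-d/n)^{d+1}\ge(4/5)^{d+1}\ge\frac45n^{-1/4}$. So for some $A$ there are at least $2d$ such vertices $u$. Let $P$ be the span of $\{x_a:a\in A\}$. Both $P$ and $P^\perp$ have dimension $d+1$.

Claim~\ref{cl:flat} with $L=P^\perp$ shows that $x_v\in P$ for all but $2\gamma n$ vertices. At least $(1-3\gamma)n\ge2d$ of these lie in $V_0$, so the claim applies to $L=P$ as well. Hence $U=\{v:x_v\in P\cap P^\perp\}$ omits at most $4\gamma n$ vertices. As $H$ vanishes on $U\times U$, \eqref{eq:spread} gives $H=0$.
\end{proof}

\subsection{Applications}

We need three facts about random graphs. The first is the main one, and is proved in Section~\ref{sec:inertia}.

\begin{lemma}\label{lem:P1}
There is $C_1>0$ such that for $2/n\le p\le1/2$, w.h.p.\ $G(n,p)$ satisfies \ref{P1} with $\beta=C_1\log(np)/p$.
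\end{lemma}

The second combines the double sampling argument of Vapnik and Chervonenkis with a count of zero patterns. Such counts were applied to the minrank of random graphs in~\cite{ABGMM}.

\begin{lemma}\label{lem:P3}
For every $\gamma>0$ there is $K>0$ such that if $d\ge1$ and $Kd/n\le p\le1/2$, then w.h.p.\ $G(n,p)$ satisfies \ref{P3}.
\end{lemma}

\begin{proof}
Let $Q\sim G(n,2p)$, and obtain $G\sim G(n,p)$ by keeping each edge of $Q$ with probability $1/2$. Given $G$, each non-edge lies in $Q$ independently with probability $p/(1-p)\ge p$. Let $\mathcal E$ be the event that for some $f,g\colon[n]\to\R^d$ the matrix $H(f,g)$ avoids $G$ and is non-zero on at least $\gamma^2pn^2/4$ edges of $Q$. Given any $G$ that fails~\ref{P3}, Chernoff's bound shows that $\mathcal E$ has probability $1-o(1)$. So it is enough to prove that $\Pr(\mathcal E)=o(1)$.

W.h.p.\ $e(Q)\le2pn^2$, and we condition on such a $Q$. R\'onyai, Babai and Ganapathy~\cite{RBG} proved that $m$ polynomials of degree at most $2$ in $\ell$ variables have at most $\binom{2m+\ell}{\ell}$ zero patterns. The entries of $H(f,g)$ are quadratic in $2dn$ variables. Writing $x=np/d\ge K$, the support of $H(f,g)$ therefore meets $Q$ in one of at most $(e(1+2x))^{2dn}$ edge sets. A fixed set of $t$ edges of $Q$ is disjoint from $G$ with probability $2^{-t}$. So $\mathcal E$ has conditional probability at most
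\[
\Big(\big(e(1+2x)\big)^{2}\,2^{-\gamma^2x/4}\Big)^{dn},
\]
which is $o(1)$ if $K$ is large.
\end{proof}

The third is standard, and will give~\ref{P2}.

\begin{lemma}\label{lem:sparse}
Fix $0<\alpha\le1$ and let $np\ge4/\alpha$. W.h.p.\ every non-empty set $W$ with $|W|\le\alpha^2n/6$ spans fewer than $\alpha np|W|$ edges of $G(n,p)$.
\end{lemma}

\begin{proof}
A fixed set of size $s\le\alpha^2n/6$ spans at least $\alpha nps$ edges with probability at most $(es/(2\alpha n))^{\alpha nps}\le(s/(en))^{2s}$. The union bound gives a failure probability of at most $\sum_{s=1}^n(s/(en))^s=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}(a) and (b)]
Combine Lemma~\ref{lem:P1} with Lemma~\ref{lem:main}(a).
\end{proof}

\begin{proof}[Proof of the positive statements in Theorem~\ref{thm:main}]
We may assume that $d\le(\log n)/200$. Generate the process from independent uniform labels in $[0,1]$ on the pairs. Let $G^-$ and $G^+$ consist of the pairs with labels at most $0.9\log n/n$ and $2\log n/n$ respectively. Call a vertex \emph{small} if its degree in $G^-$ is less than $(\log n)/100$.

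A binomial variable with mean $\mu$ is at most $k\le\mu$ with probability at most $e^{-\mu}(e\mu/k)^k$. So a vertex has degree less than $(\log n)/100$ in $G^+$ with probability at most $n^{-1.9}$. In $G^-$ the corresponding probability is at most $n^{-0.8}$, even if we ignore the edges to two specified vertices. Since w.h.p.\ $G^-$ has an isolated vertex, w.h.p.\ $G^-\subseteq G\subseteq G^+$, where $G=G_{\tau_{d+1}}$. Moreover, the expected number of paths of length $1$ or $2$ in $G^+$ with both ends small is $O(n\log^2n\cdot n^{-1.6})$, so w.h.p.\ there are none.

Let $W\ne\emptyset$ be a set whose vertices all have at most $d$ neighbours in $G$ outside $W$. As $\delta(G)\ge d+1$, each small vertex of $W$ has a neighbour in $W$. These neighbours are distinct and not small. So at least half of the vertices of $W$ are not small, and each of those has at least $(\log n)/200$ neighbours in $W$. Thus $W$ spans at least $|W|(\log n)/800$ edges. By Lemma~\ref{lem:sparse} for $G^+$ with $\alpha=1/1600$, w.h.p.\ $G$ satisfies~\ref{P2} with $w=\eps n$, where $\eps=\alpha^2/6$.

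Let $c$ be sufficiently small. If $d\le c\log n$, then by Lemma~\ref{lem:P3} w.h.p.\ $G^-$, and hence $G$, satisfies~\ref{P3} with $\gamma=\eps/4$. So Lemma~\ref{lem:main}(c) applies. By Lemma~\ref{lem:P1}, w.h.p.\ $G^-$, and hence $G$, satisfies~\ref{P1} with $\beta=O(n\log\log n/\log n)$. If $d\le c\log n/\log\log n$, then $(d+1)\beta\le\eps n$ and Lemma~\ref{lem:main}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(a)]
We may assume that $np$ exceeds a large constant, since otherwise, for small $c$, the range of $d$ is empty. Let $b=\lceil ne^{-np/800}\rceil\le n/1000$, and let $B$ be the set of vertices of degree less than $0.9np$. If $|B|\ge b$, then some set of $b$ vertices sends fewer than $0.9npb$ edges to its complement. By Chernoff's bound this has probability at most $(en/b)^be^{-npb/400}\le e^{-npb/1600}=o(1)$. So w.h.p.\ $|B|<ne^{-np/800}$. Assume this, together with the conclusions of Lemma~\ref{lem:P1} and of Lemma~\ref{lem:sparse} with $\alpha=1/8$.

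Delete $B$, and then repeatedly delete any vertex with fewer than $np/2$ remaining neighbours. Each vertex deleted after $B$ has at least $0.4np$ neighbours that were deleted before it. In particular nothing is deleted if $B=\emptyset$. Otherwise fewer than $|B|$ further vertices are deleted, since else some $2|B|\le n/384$ vertices would span at least $0.4np|B|$ edges. The remaining set $V'$ thus has size at least $(1-2e^{-np/800})n\ge(1-e^{-cnp})n$, and $\delta(G[V'])\ge np/2$.

Let $d\le c\,np/\log(np)\le np/4$. If each vertex of $W\subseteq V'$ has at most $d$ neighbours in $V'\setminus W$, then $W$ spans at least $np|W|/8$ edges. So $G[V']$ satisfies~\ref{P2} with $w=n/384$. It inherits~\ref{P1}, and $(d+1)\beta\le2cC_1n\le w$ for small $c$. Now apply Lemma~\ref{lem:main}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
By Theorem~\ref{thm:main}(b) we may assume that the input graph is universally rigid in $\R$, and in particular connected. Let $\ell$ be its vector of edge lengths. The algorithm of Frank and Tardos~\cite{FT} finds, in polynomially many operations, an integer vector $\tilde\ell$ of bit length polynomial in $n$ such that $\langle\tilde\ell,z\rangle$ and $\langle\ell,z\rangle$ have the same sign for all integer vectors $z$ with $\|z\|_1\le n$. Apply this to signed sums along cycles and paths, with edges oriented by increasing $f$. It shows that $\tilde\ell$ is the vector of edge lengths of an integer-valued map $\tilde f$ that orders the vertices as $f$ does.

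Consider the positive semidefinite matrices $X$ with $X_{11}=0$ and $X_{xx}+X_{yy}-2X_{xy}=\tilde\ell_{xy}^{\,2}$ for all edges $xy$. By universal rigidity there is only one, the Gram matrix of $\tilde f-\tilde f(1)$. So this set is a one-point polytope of polynomial encoding length. Gaussian elimination gives a strong separation oracle for it. A point of such a polytope can be found in oracle-polynomial time~\cite[Theorem 6.4.9]{GLS}. This reveals the order of $f$ up to reversal, and summing $\ell$ along a spanning tree with the appropriate signs gives $f$.
\end{proof}

\section{Matrices avoiding a random graph have many negative eigenvalues}\label{sec:inertia}

For $p=1/2$, Lemma~\ref{lem:P1} implies that w.h.p.\ every weighted adjacency matrix of $G(n,1/2)$ has $\Omega(n/\log n)$ non-negative eigenvalues. This was conjectured by Kwan and Wigderson~\cite{KW} and recently proved by Chen and Zhang~\cite{CZ}, whose theorem is the closest earlier result to the lemma. Tang, Zhang and Elphick~\cite{TZE} had given a weaker bound that holds for spectral expanders. We need a version for sparse graphs and for submatrices of every size, so we give a full proof.

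The first step rescales the matrix. The idea of combining matrix scaling with Sylvester's law of inertia is from~\cite{KW}, though our normalisation is different. Let $\mathcal C_s$ be the convex hull of the matrices $\sigma\rho^{\top}$ with $\sigma,\rho\in\{-1,1\}^s$. We use Grothendieck's inequality in the following form (see~\cite{Pisier}): if $K_{xy}=\langle a_x,b_y\rangle$ for unit vectors $a_x,b_y$, then $K/2\in\mathcal C_s$.

\begin{lemma}\label{lem:scale}
Let $H$ be a real symmetric $s\times s$ matrix with zero diagonal and at most $r$ negative eigenvalues, whose support has a perfect matching. Then some symmetric $M\in\mathcal C_s$ vanishes wherever $H$ does and satisfies $\sum_{x<y}M_{xy}^2\ge s^2/(32r)$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the closure of the set of matrices $DHD$, where $D$ is positive diagonal with $\det D=1$. Every member of $\mathcal O$ is symmetric, vanishes wherever $H$ does, and has at most $r$ negative eigenvalues. The product of the entries on the perfect matching is constant on $\mathcal O$, so no member has a zero row.

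Choose $K\in\mathcal O$ of minimum trace norm $\|K\|_*$. Let $K_+$ and $K_-$ be its positive and negative parts, and put $|K|=K_++K_-$. The diagonal entries of $|K|$ are positive, and we let $m$ be their geometric mean. Take $D$ with $D_{xx}^2=m/|K|_{xx}$. Then $DKD\in\mathcal O$, so
\[
\sum_x|K|_{xx}=\|K\|_*\le\|DKD\|_*\le\tr(DK_+D)+\tr(DK_-D)=sm .
\]
By the equality case of the AM--GM inequality, all $|K|_{xx}$ are equal. Multiply $K$ by a positive scalar so that they equal $1$.

Write $K=\sum_i\lambda_iv_iv_i^{\top}$ with the $v_i$ orthonormal. The vectors
\[
a_x=\big(|\lambda_i|^{1/2}v_i(x)\big)_i\qquad\text{and}\qquad b_x=\big(\operatorname{sgn}(\lambda_i)|\lambda_i|^{1/2}v_i(x)\big)_i
\]
have unit length, and $K_{xy}=\langle a_x,b_y\rangle$. Hence $M=K/2\in\mathcal C_s$. Since $\tr K=0$ and $\tr|K|=s$, the negative eigenvalues of $K$ sum to $-s/2$. There are at most $r$ of them, so $\sum_{x,y}K_{xy}^2=\sum_i\lambda_i^2\ge s^2/(4r)$.
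\end{proof}

The second step shows that a convex combination of few bounded vectors has small norm if it vanishes on a random set. Estimates of this kind are familiar from subsampled Fourier matrices~\cite{HR}, where Burstein, Iosevich and Krause~\cite{BIK} recently removed a superfluous logarithm by an entropy method. As is usual there, we approximate a convex combination by sampling from it (Maurey's method), with one sample size for each scale. To avoid losing a factor for the number of scales, we charge each scale to the mutual information between two samples. These charges telescope.

\begin{lemma}\label{lem:entropy}
Let $X$ be a finite set, let $L\ge1$, and let $\mathcal F\subseteq[-1,1]^X$ have at most $e^L$ elements. Let $0<p\le1/2$, $t>0$ and $\Lambda=\lceil\log(2+p|X|/L)\rceil$. Form $R\subseteq X$ by including each element independently with probability $p$. Then, with probability at least $1-e^{-t}$, every $h$ in the convex hull of $\mathcal F$ that vanishes on $R$ satisfies
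\[
p\sum_{x\in X}h_x^2\le\theta:=900\Lambda L+20t .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of outcomes $R$ for which the conclusion fails, and suppose that it has probability at least $e^{-t}$. For each $R\in\mathcal B$, fix a violating vector $h=h(R)$ and a distribution $\mu_R$ on $\mathcal F$ with mean $h$.

Form $Q\supseteq R$ by adding each element of $X\setminus R$ independently with probability $p/(1-p)$. Then $Q$ contains each element independently with probability $2p$, and given $Q$, the set $R$ is a uniformly random subset of $Q$. Write $\E_0$ for expectation in this model. From now on, $\Pr$, $\E$ and all entropies refer to the model \emph{conditioned on} $R\in\mathcal B$. For any positive $Z=Z(Q,R)$, Jensen's inequality gives
\begin{equation}\label{eq:change}
\E\log Z\le\log\E Z\le t+\log\E_0Z .
\end{equation}
Taking $Z=e^{|Q|}$ shows that $\E|Q|\le t+4p|X|$. The conditioning does not change the law of $Q$ given $R$, and $h$ vanishes on $R$, so
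\begin{equation}\label{eq:lower}
\E\sum_{x\in Q}h_x^2>\theta .
\end{equation}

Given $(Q,R)$, let $Y_1,Y_2,\dots$ be independent samples from $\mu_R$. With $\Ent$ denoting Shannon entropy and $I$ mutual information, put
\[
u_k=\frac1k\Ent(Y_1,\dots,Y_k\mid Q),\qquad J_k=I(Y_1,\dots,Y_k\,;\,Y_{k+1},\dots,Y_{2k}\mid Q).
\]
The samples are exchangeable given $Q$, so $J_k/k=2(u_k-u_{2k})$. Also $J_k\ge0$ and $0\le u_k\le L$. Set $k_j=32\Lambda4^j$. Summing $J_k/k$ over $k=k_1,2k_1,4k_1,\dots$ gives at most $2L$, and therefore
\begin{equation}\label{eq:tele}
\sum_{j\ge1}4^{-j}J_{k_j}\le64\Lambda L .
\end{equation}
Let $N_j$ be the expected number of $x\in Q$ with $|h_x|>2^{-j}$.

\begin{claim}\label{cl:scale}
$N_j\le3J_{k_j}+80L+13t$ for every $j\ge1$.
\end{claim}

\begin{proof}
Put $k=k_j$ and $\eps=2^{-j-2}$, so that $k\eps^2/2=\Lambda$. Let $a$ be the average of $Y_1,\dots,Y_k$, and let $b$ be the average of $Y_{k+1},\dots,Y_{2k}$. By Hoeffding's inequality, the expected number of $x\in Q$ with $|a_x-h_x|>\eps$ is at most
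\[
2e^{-\Lambda}\,\E|Q|\le\Delta:=t+8L,
\]
and the same holds for $b$. Define $S=\{x\in Q:|a_x|>\eps\}$ and $T=\{x\in Q:|b_x|>3\eps\}$. Since $h$ vanishes on $R$ and $2^{-j}=4\eps$, we have
\begin{equation}\label{eq:errors}
\E|S\cap R|\le\Delta,\qquad \E|T\setminus S|\le2\Delta,\qquad \E|T|\ge N_j-\Delta .
\end{equation}

So $T$ lies almost inside $S$, whereas an independent copy of $T$ would have about half of its elements in $R$, and hence outside $S$. To turn this into a bound on information, we use the Gibbs variational inequality $D(\nu\|\pi)\ge\E_\nu F-\log\E_\pi e^F$ for the relative entropy $D$. Let $\pi_Q$ be the law of $T$ given $Q$, let $\nu$ be its law given $(S,Q)$, and take $F(T')=|T'|/3-|T'\setminus S|$. Averaging over $(S,Q)$ gives
\[
J_k\ge I(S;T\mid Q)\ge\E F(T)-\E\log\sum_{T'}\pi_Q(T')e^{F(T')} .
\]
For every $T'$ we have $|T'\setminus S|\ge|T'\cap R|-|S\cap R|$. So the last sum is at most $e^{|S\cap R|}Z$, where
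\[
Z=Z(Q,R)=\sum_{T'\subseteq Q}\pi_Q(T')\,e^{|T'|/3-|T'\cap R|}.
\]
(For values of $Q$ excluded by the conditioning, set $Z=1$.) In the unconditioned model, $R$ is a uniformly random subset of $Q$. As $e^{1/3}(1+e^{-1})/2<1$, this gives $\E_0Z\le1$, and so $\E\log Z\le t$ by~\eqref{eq:change}. Together with~\eqref{eq:errors}, we obtain $J_k\ge(N_j-\Delta)/3-3\Delta-t$. This rearranges to the claim.
\end{proof}

Every $y\in[-1,1]$ satisfies $y^2\le4\sum_{j\ge1}4^{-j}\mathbf 1[|y|>2^{-j}]$. By Claim~\ref{cl:scale} and~\eqref{eq:tele},
\[
\E\sum_{x\in Q}h_x^2\le4\sum_{j\ge1}4^{-j}N_j\le768\Lambda L+\frac43(80L+13t)<\theta,
\]
which contradicts~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:P1}]
Let $G\sim G(n,p)$. For each $S\subseteq[n]$ of size $s\ge1/p$, apply Lemma~\ref{lem:entropy} with
\[
X=\binom S2,\qquad \mathcal F=\big\{(\sigma_x\rho_y)_{x<y}:\sigma,\rho\in\{-1,1\}^S\big\},\qquad L=2s,\qquad t=2s\log(en/s),
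\]
and with $R=E(G[S])$. Here $\Lambda=O(\log(np))$ and $t\le2s\log(enp)$. The failure probabilities sum to at most $\sum_{s=1}^n(s/(en))^s=o(1)$. So there is an absolute constant $C_0\ge1$ such that w.h.p.\ every such $S$, and every $M\in\mathcal C_s$ that avoids $G[S]$, satisfy
\begin{equation}\label{eq:upper}
p\sum_{x<y}M_{xy}^2\le C_0s\log(np).
\end{equation}

Now let $H\ne0$ avoid $G$ and have at most $r$ negative eigenvalues. Then $r\ge1$, as $\tr H=0$. Let $S$ be the vertex set of a maximal matching in the support of $H$, so that $H_{xy}=0$ for all $x,y\notin S$. If $s=|S|\ge1/p$, we apply Lemma~\ref{lem:scale} to the principal submatrix on $S$, which has at most $r$ negative eigenvalues by interlacing. With~\eqref{eq:upper} this gives $s\le32C_0r\log(np)/p$. The same bound is trivial if $s<1/p$. So we may take $C_1=32C_0$.
\end{proof}

\section{In high dimensions random graphs are typically far from rigid}\label{sec:negative}

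Both of our constructions start from a proper colouring, as does Alon's upper bound for the inertia problem reported in~\cite{KW}. Recall that there is a constant $C_2$ such that for $2/n\le p\le1/2$, w.h.p.
\begin{equation}\label{eq:chi}
\chi(G(n,p))\le C_2\,np/\log(np);
\end{equation}
see~\cite[Chapter 7]{JLR}.

\begin{lemma}\label{lem:colour}
If $\chi(G)\le d+1$, then there is $f\colon V(G)\to\R^d$ in general position for which every reconstructible set is a clique.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$. Any assignment of lengths sufficiently close to $1$ to all pairs of vertices is realised by points in $\R^{n-1}$. Indeed, the corresponding Gram matrix is close to that of the regular simplex, which is positive definite. Now send the colour classes to distinct vertices of a unit regular simplex in $\R^d$, and perturb this slightly to a map $f$ in general position. All edge lengths of $f$ are close to $1$. We can therefore keep them, and give the non-edges arbitrary lengths close to $1$. So no non-adjacent pair is reconstructible.
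\end{proof}

\begin{lemma}\label{lem:axes}
Let $d\ge2$, and let $G$ have $n$ vertices and $\chi(G)\le k\le n/2$, where $k$ is an integer. Then for some injective $f\colon V(G)\to\R^d$, every reconstructible set omits at least $\frac12\min\{n,(d-1)n/k\}$ vertices.
\end{lemma}

\begin{proof}
Let $j=\min\{d-1,k\}$ and let $I_1,\dots,I_j$ be the largest classes of a proper $k$-colouring. Place $I_i$ at distinct points on the positive half of the $i$th coordinate axis, and place all other vertices at distinct points on the positive half of the $d$th axis. For $v\in I_i$, replacing $f(v)$ by $-f(v)$ preserves all edge lengths but changes the distance from $v$ to every other vertex of $I_i$. So a reconstructible set contains at most one vertex of each $I_i$, and omits at least $j(n/k-1)\ge jn/(2k)$ vertices.
\end{proof}

The alternative maps in this proof are injective and lie in $\R^d$, so the bound holds for the weaker notions of reconstruction too.

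\begin{proof}[Proof of Theorems~\ref{thm:sparse}(b) and~\ref{thm:any}(c)]
Assume~\eqref{eq:chi}. For the first, apply Lemma~\ref{lem:colour} to each induced subgraph. For the second, apply Lemma~\ref{lem:axes} with $k=\lfloor C_2np/\log(np)\rfloor=o(n)$.
\end{proof}

\begin{proof}[Proof of the negative statements in Theorem~\ref{thm:main}]
By Chernoff's bound there is a constant $C_3$ such that, for $C_3\log n\le d\le n/10$, w.h.p.\ $G(n,1.2d/n)$ has minimum degree at least $d+1$ and at most $0.7dn$ edges. In this range we thus have w.h.p.\ $\tau_{d+1}<dn-\binom{d+1}2$. A generic framework with so few edges can be flexed in $\R^d$~\cite{AR}, so $G_{\tau_{d+1}}$ is neither globally nor universally rigid.

If $d<C_3\log n$, then in the coupling by uniform labels $G_{\tau_{d+1}}$ is w.h.p.\ contained in $G(n,p)$ with $p=1.2\lceil C_3\log n\rceil/n$. So it is not complete, and by~\eqref{eq:chi} its chromatic number is $O(\log n/\log\log n)$. If $d\ge C\log n/\log\log n$ with $C$ large, Lemma~\ref{lem:colour} shows that it is not universally rigid in $\R^d$.
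\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{Global rigidity in large dimensions.} For $\log n\ll d\ll n/\log n$, Theorem~\ref{thm:sparse} shows that the threshold for universal rigidity in $\R^d$ has order $d\log d/n$. For global rigidity this is only an upper bound, and the minimum degree gives a lower bound of order $d/n$. We have not closed this gap.

\begin{problem}
Determine the threshold for $G(n,p)$ to be globally rigid in $\R^d$ when $d\gg\log n$.
\end{problem}

\paragraph{A fixed point set.} The point sets in Section~\ref{sec:negative} are chosen after the graph. For a point set fixed in advance, Theorem~\ref{thm:any}(a) shows that $np=O(d\log d)$ suffices to reconstruct half of the points, while generic points need $np=\Omega(d)$~\cite{Peled}.

\begin{problem}
Is there an absolute constant $C$ such that, for each fixed $d$ and each $f\colon[n]\to\R^d$, w.h.p.\ $G(n,Cd/n)$ has a reconstructible set of size at least $n/2$?
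\end{problem}

\paragraph{Induced subframeworks.} The factor $d^3$ in Theorem~\ref{thm:any}(b) is the price we pay for using only the edges inside $V'$, and we have no reason to think it is needed.

\begin{problem}
Does Theorem~\ref{thm:any}(b) hold with $d$ in place of $d^3$?
\end{problem}

\end{document}
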